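\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda_\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\ $\blacksquare$\medskip}

\begin{document}

\title[Operator H\"older--Zygmund functions and classes $\bS_p$]{A description of operator H\"older--Zygmund functions for perturbations of class $\bS_p$, $0<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\al>0$, $m-1\le\al<m$ and $0<p<\infty$. We describe the functions $f$ on $\R$ whose $m$th order operator differences satisfy $\|(\Delta_K^mf)(A)\|_{\bS_{p/\al}}\le C\|K\|_{\bS_p}^\al$ for self-adjoint $A$ and $K$, and show that it is enough to test perturbations of rank one. For $p>1$ the answer is the whole H\"older--Zygmund class $\La(\R)$; Aleksandrov and Peller had obtained this for $p>m$. For $p\le1$ the answer is a packing condition of Carleson type. In particular, for $0<\al<1$ the inequality $\|f(A)-f(B)\|_{\bS_{1/\al}}\le C\|A-B\|^\al_{\bS_1}$ holds if and only if the integral of $|f(s)-f(t)|^{1/\al}|s-t|^{-2}$ over $J\times J$ is $O(|J|)$ uniformly over intervals $J$. For $p<1$ a weak type estimate of McDonald and Sukochev is improved to a strong type estimate.
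\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

The subject of this paper is the inequality
\begin{equation}\label{first}
\|f(A)-f(B)\|_{\bS_{p/\al}}\le C\|A-B\|_{\bS_p}^\al,\qquad0<\al<1,
\end{equation}
for self-adjoint operators $A$ and $B$, together with its higher order version
\begin{equation}\label{high}
\big\|(\Delta_K^mf)(A)\big\|_{\bS_{p/\al}}\le C\|K\|_{\bS_p}^\al,\qquad \al>0,\quad m-1\le\al<m.
\end{equation}
Here $\bS_p$ is the Schatten--von Neumann class and
$$
(\Delta_K^mf)(A)=\sum_{j=0}^m(-1)^{m-j}\binom mjf(A+jK).
$$
We find all functions $f$ for which these inequalities hold, for every $p\in(0,\infty)$.

For $f(t)=t^\al$, positive operators and $p\ge\al$, inequality \eqref{first} goes back to Birman, Koplienko and Solomyak \cite{BKS}. Aleksandrov and Peller \cite{AP} proved \eqref{first} for every $f$ in the H\"older class $\La(\R)$ when $p>1$, and \eqref{high} for every $f\in\La(\R)$ when $p>m$. For $p=m$ they obtained a weak type estimate on $\La(\R)$, and the strong estimate on the Besov class $B^\al_{\infty,1}(\R)$. They also showed that \eqref{first} with $p=1$ forces $f$ to lie locally in $B^\al_{1/\al,1/\al}(\R)$, so that it fails for some H\"older functions.

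Later work on $p\le1$ gave sufficient conditions. Ricard \cite{R} proved \eqref{first} for $f(t)=|t|^\al$ and all $p>0$. Huang, Sukochev and Zanin \cite{HSZ} extended this to functions with $|f^{(k)}(t)|\le C|t|^{\al-k}$ for sufficiently many $k$. Both papers work in the setting of von Neumann algebras. McDonald and Sukochev \cite{MS} showed that if $0<p\le1$ and
\begin{equation}\label{MS}
f\in\La(\R)\cap\dot B^{\al+1/r}_{r,\infty}(\R),\qquad r=\frac p{1-p},
\end{equation}
then \eqref{first} holds with the weak ideal $\bS_{p/\al,\infty}$ on the left. Higher order estimates of Lipschitz type in $\bS_p$, $p\le1$, were obtained under Besov conditions by Caspers and Huisman \cite{CH}.

To describe the result, put $q=p/\al$. In \S\,\ref{fs} we attach to each dyadic interval $I$ a number $c_I(f)$ that measures the oscillation of $f$ near $I$, much as a wavelet coefficient does. Our main result, Theorem \ref{main}, says that {\it inequality \eqref{high} holds if and only if $f\in\La(\R)$ and
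\begin{equation}\label{pack}
\sum_{I\subset\Omega}c_I(f)^q\le\operatorname{const}|\Omega|^p
\end{equation}
for all measurable sets $\Omega\subset\R$}. Moreover, it holds for all $K$ as soon as it holds for $K$ of rank one. Three special cases deserve mention.

If $p>1$, condition \eqref{pack} holds for every $f\in\La(\R)$. Thus the restriction $p>m$ in \cite{AP} can be replaced with $p>1$, whatever the order $m$, and this range is sharp.

If $p=1$, condition \eqref{pack} is a Carleson condition, of the kind that defines the Triebel--Lizorkin space $\dot F^\al_{\infty,1/\al}$ in \cite{FJ}. For $0<\al<1$ we deduce that \eqref{first} holds with $p=1$ if and only if
\begin{equation}\label{D}
D(f)=\sup_J\left(\frac1{|J|}\int_J\int_J\frac{|f(s)-f(t)|^{1/\al}}{|s-t|^2}\,ds\,dt\right)^{\al}<\infty,
\end{equation}
where $J$ runs over bounded intervals. This closes the gap between the necessary and the sufficient condition of \cite{AP}.

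If $p<1$, condition \eqref{MS} implies the strong type inequality \eqref{first}. This remains true when $p/(1-p)$ is replaced with any $r<q/(1-p)$.

Sufficiency is proved in \S\S\,\ref{s1} and \ref{s2}. The main device is to compare $A$ with the operators $A-it|K|$, $t>0$, whose resolvents are controlled by a scalar function in the Lorentz space $L^{1/p,1}$. Necessity is proved in \S\,\ref{nec}, where we construct a rank one perturbation adapted to a given set $\Omega$. Section \ref{ex} contains the explicit criteria stated above, and \S\,\ref{qc} deals with quasicommutators. Preliminary material is collected in \S\S\,\ref{fs} and \ref{id}.

Several ingredients are borrowed. The representation of $f$ by simple fractions is in the spirit of Dyn'kin, Helffer--Sj\"ostrand and Coifman--Rochberg. Lemma \ref{diss} is classical in the theory of dissipative operators, cf.\ \cite{SNF}. Frank and Pushnitski \cite{FP} showed that under Kato smoothness hypotheses $f(A)-f(B)$ obeys the Schatten class estimates of a Hankel operator; we have no such hypotheses, and the imaginary part $-t|K|$ supplies a substitute for them. Lemma \ref{gram} is a matrix-weighted variant of estimates of Luecking \cite{L} and Rochberg and Semmes \cite{RS}. The absorption of off-diagonal terms in \S\,\ref{nec} follows the method of Semmes \cite{S} and Luecking \cite{L}.

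All operators are bounded and act on separable Hilbert spaces, and no constant depends on $\|A\|$. The Lipschitz case, in which $\al$ equals the order of the difference, is not treated here.

\section{\bf Function spaces}\label{fs}

Throughout the paper
$$
\al>0,\qquad m-1\le\al<m,\qquad0<p<\infty,\qquad q=p/\al,
$$
where $m$ is an integer, and $N$ is an odd integer with $N>\max\{4m,8/q\}$. The constants implied in $\lesssim$ and $\asymp$ depend only on these parameters and on auxiliary exponents. We write $z=x+iy$, $r_z(t)=(t-z)^{-1}$, and $\C_\pm$ for the open upper and lower half-planes.

The class $\La=\La(\R)$ consists of the continuous functions $f$ for which
$$
\|f\|_{\La}=\sup_{x\in\R,\ t\ne0}|t|^{-\al}|(\Delta_t^mf)(x)|<\infty.
$$
Let $f_n$, $n\in\mathbb Z$, be the Littlewood--Paley pieces of $f$, with spectrum in $\{2^{n-1}\le|\lambda|\le2^{n+1}\}$. The Besov class $\dot B^\sigma_{r,s}(\R)$ is defined by the condition $\{2^{n\sigma}\|f_n\|_{L^r}\}\in\ell^s$. If $f\in\La$, then $\|f_n\|_{L^\infty}\lesssim2^{-n\al}\|f\|_{\La}$ and, up to a polynomial of degree less than $m$,
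$$
f=\sum_{n\ge0}f_n+\sum_{n<0}(f_n-P_n),
$$
where $P_n$ is the Taylor polynomial of $f_n$ at $0$ of degree $m-1$; see \cite[\S\,2]{AP}. In particular $f(t)=O(|t|^m)$ at infinity, and we may put
$$
g_f(z)=\int_\R\frac{f(t)\,dt}{(t-z)^{N+1}},\qquad z\in\C\setminus\R.
$$
Polynomials of degree less than $m$ do not contribute to this integral. Integration by parts and Bernstein's inequality give $|g_{f_n}(z)|\lesssim|y|^{-N}\min\{1,2^n|y|\}^m\|f_n\|_{L^\infty}$, whence
\begin{equation}\label{g}
|g_f(z)|\lesssim\|f\|_{\La}|y|^{\al-N}.
\end{equation}

For a dyadic interval $I=[j2^n,(j+1)2^n)$ with centre $x_I$, put
$$
z_I=x_I+i|I|,\qquad\Pi_I=\{z:\ x\in\overline I,\ |I|/2\le y\le|I|\}.
$$
Sums over $I$, $J$, $Q$ are taken over dyadic intervals, and sums over $h$ are taken over $h\in2^{\mathbb Z}$.

\medskip
{\bf Definition.} For a family $c=\{c_I\}$ of nonnegative numbers, let
$$
[c]=\sup_\cF\Big|\bigcup_{I\in\cF}I\Big|^{-\al}\Big(\sum_{I\in\cF}c_I^q\Big)^{1/q},
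$$
where $\cF$ runs over finite nonempty families of dyadic intervals. For $f\in\La$, put
$$
c_I(f)=|I|^N\max_{z\in\Pi_I}\max\{|g_f(z)|,|g_f(\bar z)|\},\qquad[f]_{\al,p}=\big[\{c_I(f)\}\big].
$$
We denote by $\Lambda_{\al,p}$ the class of $f\in\La$ such that $[f]_{\al,p}<\infty$.
\medskip

Thus $[c]^q$ is the best constant in the inequality $\sum_{I\subset\Omega}c_I^q\le C|\Omega|^p$. It will follow from Theorem \ref{main} that $\Lambda_{\al,p}$ does not depend on $N$. If $p>1$, then $\sum_{I\subset Q}|I|^p\lesssim|Q|^p$. Summing over the maximal intervals $Q$ of $\cF$ and using \eqref{g}, we get
\begin{equation}\label{p>1}
[c]\asymp\sup_I|I|^{-\al}c_I\quad\text{and}\quad[f]_{\al,p}\lesssim\|f\|_{\La}\qquad\text{for }p>1.
\end{equation}

For $f\in\La$ and $\delta\ge0$ define
$$
\Phi(z)=\frac{N(2iy)^N}{4\pi^2|y|}\,g_f(\bar z),\quad y\ne0;\qquad
\Phi^\delta(z)=\frac{N(2iy)^N}{4\pi^2y}\,g_f(\bar z-i\delta),\quad y>0.
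$$
By \eqref{g}, both functions are $O(|y|^{\al-1})$.

\begin{lem}\label{rep}
Let $f\in\La$. For self-adjoint operators $A$ and $K$,
\begin{equation}\label{rep1}
(\Delta_K^mf)(A)=\iint_\C\Phi(z)\,(\Delta_K^mr_z)(A)\,dx\,dy,
\end{equation}
and the integral converges absolutely in the weak sense. If $\phi$ is a rational function with poles in $\C_-$ and $\phi(z)=O(|z|^{-N-1})$ at infinity, then
\begin{equation}\label{rep2}
\int_\R f(t)\phi(t+i\delta)\,dt=2\pi i\iint_{\C_+}\Phi^\delta\phi\,dx\,dy.
\end{equation}
\end{lem}

\Pf Suppose first that $\hat f\in C_c^\infty(\R\setminus\{0\})$, and write $f=f_++f_-$ according to the sign of the frequency. For the function $e^{i\lambda t}$ with $\lambda<0$ we have $g=0$ in $\C_+$ and $g(z)=-2\pi i(i\lambda)^Ne^{i\lambda z}/N!$ in $\C_-$. Also,
$$
\int_\R\frac{e^{i\lambda\bar z}}{t-z}\,dx=2\pi i\,e^{i\lambda t-2|\lambda|y}\quad(y>0),\qquad
\int_0^\infty y^{N-1}e^{-2|\lambda|y}dy=\frac{(N-1)!}{(2|\lambda|)^N}.
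$$
By Fourier inversion, $\iint_{\C_+}\Phi^\delta(z)r_z(t)\,dx\,dy=f_-(t-i\delta)$. In the same way $\iint_{\C_-}\Phi(z)r_z(t)\,dx\,dy=f_+(t)$. This gives \eqref{rep1}. Integrating the first identity against $\phi(t)$ and shifting the contour, we obtain \eqref{rep2}.

For general $f$, take $\psi$ with $\hat\psi\in C_c^\infty(\R)$ and $\psi(0)=1$, and consider $\psi(\eps_jt)\sum_{|n|\le j}f_n(t)$, where $\eps_j\to0$ sufficiently fast. These functions are of the above type and are bounded in $\La$. After subtraction of polynomials of degree less than $m$, they converge to $f$ locally uniformly and are dominated by $C(1+|t|)^m$. Hence the corresponding functions $\Phi$ and $\Phi^\delta$ converge pointwise and are dominated by $C|y|^{\al-1}$.

It remains to apply dominated convergence. For \eqref{rep1}, note that $\|(\Delta_K^mr_z)(A)\|=O(|z|^{-m-1})$ at infinity and $m>\al$. On bounded sets use the spectral theorem and the fact that $\iint_{|z|\le R}|y|^{\al-1}|t-z|^{-1}dx\,dy$ is bounded in $t\in\R$.\bl

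\section{\bf Schatten classes and dissipative matrices}\label{id}

We write $\|\cdot\|_p$ for the quasinorm of $\bS_p$ and $s_n(T)$, $n\ge0$, for the singular values. We use H\"older's inequality for Schatten quasinorms, the inequality $\|S+T\|_q^q\le\|S\|_q^q+\|T\|_q^q$ for $q\le1$, and the inequalities
$$
s_{j+n}(S+T)\le s_j(S)+s_n(T),\qquad s_{j+n}(ST)\le s_j(S)s_n(T).
$$
Closed balls of $\bS_q$, $0<q<\infty$, are closed in the weak operator topology, as one sees by compressing to finite-dimensional subspaces. We also need the Araki--Lieb--Thirring inequality \cite{A}: for positive matrices $Y$ and $Z$,
\begin{equation}\label{ALT}
\tr(YZY)^s\le\tr(Y^sZ^sY^s),\qquad s\ge1.
\end{equation}

If $R_j=(A+jK-z)^{-1}$, then
\begin{equation}\label{res}
(\Delta_K^lr_z)(A+jK)=(-1)^l\,l!\,R_jKR_{j+1}K\cdots KR_{j+l}.
\end{equation}
Indeed, $R_j-R_k=(k-j)R_jKR_k=(k-j)R_kKR_j$. So the product on the right is symmetric in its indices, and \eqref{res} follows by induction on $l$.

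In the rest of this section $A$ is a self-adjoint matrix and $G$ is a positive invertible matrix. Put
$$
L=A-iG^2,\qquad\Theta(z)=G(L-z)^{-1}G,\qquad w(x)=\|\Theta(x)\|_2^2,\quad x\in\R.
$$
The spectrum of $L$ lies in $\C_-$, so $\Theta$ is analytic in $\overline{\C_+}$.

\begin{lem}\label{diss}
The map $W:\eta\mapsto\pi^{-1/2}G(L-x)^{-1}\eta$ is an isometry into the vector-valued space $L^2(\R)$. We have $\|\Theta(x)\|\le1$ on $\R$ and $\int_\R\Theta^*\Theta\,dx=\pi G^2$. For $\zeta\in\C_+$,
\begin{equation}\label{GW}
G(L-\zeta)^{-1}\eta=\pi^{-1/2}\int_\R r_\zeta(x)\Theta(x)^*(W\eta)(x)\,dx.
\end{equation}
\end{lem}

\Pf We have $2i(L^*-x)^{-1}G^2(L-x)^{-1}=(L-x)^{-1}-(L^*-x)^{-1}$. Hence $\Theta^*\Theta=\im\Theta$ on $\R$, and so $\|\Theta\|\le1$. Closing the contour in $\C_-$, we obtain
$$
u(L)=\frac1\pi\int_\R u(x)(L^*-x)^{-1}G^2(L-x)^{-1}dx
$$
for $u=1$ and for $u=r_\zeta$. The remaining assertions follow.\bl

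Let $\cM$ be the uncentred Hardy--Littlewood maximal operator. The following lemma links the packing condition with the $\bS_p$ quasinorm.

\begin{lem}\label{max}
Let $p\le1$ and $s>1$. Then
$$
\sum_Ic_I^q\,\inf_I\big(\cM(w^{1/s})\big)^s\lesssim[c]^q\|G^2\|_p^p.
$$
\end{lem}

\Pf For $u\ge0$ put $\|u\|_*=\int_0^\infty|\{u>t\}|^p\,dt$. This is the norm of the Lorentz space $L^{1/p,1}$; it satisfies the triangle inequality because $t^p$ is concave. We have
$$
\sum_Ic_I^q\inf_Iu\le\int_0^\infty\sum_{I\subset\{u>t\}}c_I^q\,dt\le[c]^q\|u\|_*.
$$
The functional $\|u^s\|_*^{1/s}$ is a multiple of the quasinorm of $L^{s/p,s}$. Since $s/p>1$, the operator $\cM$ is bounded on this space by the Marcinkiewicz theorem (see \cite[Ch.~4]{BS}). Thus the sum in question is $\lesssim[c]^q\|w\|_*$.

Let $\{\eta_j\}$ be an orthonormal basis with $G^2\eta_j=\kappa_j\eta_j$, and put $w_j(x)=\|\Theta(x)\eta_j\|^2$. Then $w=\sum w_j$, $0\le w_j\le1$ and $\int w_j=\pi\kappa_j$. By Jensen's inequality,
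$$
\|w_j\|_*=\int_0^1|\{w_j>t\}|^pdt\le(\pi\kappa_j)^p.
$$
It remains to sum over $j$.\bl

For $r>0$ we put
$$
F(z)=G(A-z)^{-1}G,\qquad\tau_I(A)=\sum_{n\ge0}\min\{1,s_n(F(z_I))\}^r.
$$

\begin{lem}\label{tau}
Let $0<p<\infty$ and $r>\max\{2,p\}$. Then $\sum_Ic_I^q\tau_I(A)\lesssim[c]^q\|G^2\|_p^p$.
\end{lem}

\Pf Let $p\le1$. The resolvent identity gives $\Theta(1-iF)=F$ in $\C_+$. If $\sigma=s_n(F)>0$, then $\|Fv\|\ge\sigma\|v\|$ on a subspace of dimension $n+1$. The map $v\mapsto v'=(1-iF)v$ is injective on this subspace, and
$$
\|v'\|\le(1+\sigma^{-1})\|Fv\|=(1+\sigma^{-1})\|\Theta v'\|.
$$
Hence $s_n(\Theta)\ge\sigma/(1+\sigma)\ge\frac12\min\{1,\sigma\}$. Since $\Theta$ is the Poisson integral of its boundary values,
$$
\tau_I(A)\le4\|\Theta(z_I)\|_2^2\lesssim\inf_I\big(\cM(w^{1/2})\big)^2,
$$
and Lemma \ref{max} applies.

Now let $p>1$ and fix $p_0\in(1,p)$. For $|I|=h$, write $G=G'+G''$, where $G'=G\chi_{(h,\infty)}(G^2)$, and put $Z_I=|A-z_I|^{-1}$. Then
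$$
s_{4n}(F(z_I))\le s_{2n}(Z_I^{1/2}G)^2\le\big(s_n(Z_I^{1/2}G')+s_n(Z_I^{1/2}G'')\big)^2,
$$
and so $\tau_I(A)\lesssim\tr(G'Z_IG')^{p_0}+\tr(G''Z_IG'')^r$. For $s>1$ we have $\big\|\sum_{|I|=h}Z_I^s\big\|\lesssim h^{-s}$. If $\kappa_j$ are the eigenvalues of $G^2$, then \eqref{ALT} gives
$$
\sum_{|I|=h}\tau_I(A)\lesssim\sum_{\kappa_j>h}(\kappa_j/h)^{p_0}+\sum_{\kappa_j\le h}(\kappa_j/h)^r.
$$
Since $c_I^q\le[c]^qh^p$ and $p_0<p<r$, summation over $h$ completes the proof.\bl

\section{\bf Sufficient conditions. Differences of arbitrary order}\label{s1}

In this section and the next we prove the following result.

\begin{thm}\label{suff}
Let $f\in\Lambda_{\al,p}$. Then for self-adjoint operators $A$ and $K$ with $K\in\bS_p$,
$$
\big\|(\Delta_K^mf)(A)\big\|_q\lesssim[f]_{\al,p}\|K\|_p^\al.
$$
\end{thm}

By an {\it atom} associated with $I$ we mean a function $a_I=|I|\int_{\Pi_I}r_z\,d\nu(z)$, where $\nu$ is a complex measure of total variation at most $1$.

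\begin{thm}\label{atom}
Let $k>\al$ be an integer and let $\varphi=\sum c_Ia_I$ be a finite sum, where $c_I\ge0$ and the $a_I$ are atoms. Then for self-adjoint matrices $A$ and $K$ of any size,
\begin{equation}\label{at}
\big\|(\Delta_K^k\varphi)(A)\big\|_q\lesssim[c]\,\|K\|_p^\al.
\end{equation}
\end{thm}

Theorem \ref{atom} implies Theorem \ref{suff}. Indeed, \eqref{at} extends to bounded operators if we compress $A$ and $K$ by finite rank projections that increase to the identity. The function $\iint_{\Pi_I}\Phi(z)r_z\,dx\,dy$ is $Cc_I(f)$ times an atom, and the integral over the reflected box is the complex conjugate of such a function. By \eqref{rep1}, $(\Delta_K^mf)(A)$ is therefore a weak limit of operators
$(\Delta_K^m\varphi_1)(A)+\big((\Delta_K^m\varphi_2)(A)\big)^*$,
where $\varphi_1$ and $\varphi_2$ are finite sums of atoms with coefficients $Cc_I(f)$.

We first observe, by Marchaud's classical argument, that the order $k$ is immaterial.

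\begin{lem}\label{mar}
If Theorem {\rm\ref{atom}} holds for one integer $k>\al$, then it holds for all of them.
\end{lem}

\Pf The passage from $k$ to $k+1$ is trivial. For the converse, define numbers $\gamma_j$ by $2^{-k}(t+1)^k=1+(t-1)\sum_{j<k}\gamma_jt^j$. Multiplying by $(t-1)^k$, we see that
$$
(\Delta_K^k\varphi)(A)=2^{-k}(\Delta_{2K}^k\varphi)(A)-\sum_{j<k}\gamma_j(\Delta_K^{k+1}\varphi)(A+jK).
$$
Since $\varphi$ is bounded, iteration gives
$$
(\Delta_K^k\varphi)(A)=-\sum_{n\ge0}2^{-nk}\sum_{j<k}\gamma_j(\Delta_{2^nK}^{k+1}\varphi)(A+j2^nK).
$$
The $n$th term has quasinorm $\lesssim2^{-n(k-\al)}[c]\|K\|_p^\al$.\bl

\begin{lem}\label{one}
Let $q\le1$ and $r=kq$. Suppose that $K=GVG$ with $\|V\|\le1$. Then
$$
\big\|(\Delta_K^ka_I)(A)\big\|_q^q\lesssim\tau,\qquad\text{where}\quad\tau=\sum_{j=0}^k\tau_I(A+jK).
$$
\end{lem}

\Pf The function $\omega(t)=(t-\bar z_I)/(t-z_I)=1+2i|I|r_{z_I}(t)$ maps $\C_-$ onto the unit disk. It maps $\Pi_I$ onto a compact subset of the Riemann sphere that does not depend on $I$ and does not meet the closed disk. Hence $a_I=\sum_{n\ge0}\lambda_n\omega^n$ with $|\lambda_n|\le C\varrho^n$, where $C$ and $\varrho<1$ are absolute constants.

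Put $R_j=(A+jK-z_I)^{-1}$, $F_j=GR_jG$ and $U_j=\omega(A+jK)$. The matrices $U_j$ are unitary. Let $\Delta$ denote the difference in the index $j$. By \eqref{res}, for $l\ge1$,
$$
\Delta^lU_j=2i(-1)^ll!\,\big(|I|^{1/2}R_jG\big)VF_{j+1}V\cdots F_{j+l-1}V\big(|I|^{1/2}GR_{j+l}\big).
$$
Now $|I|\,GR_j^*R_jG=|I|\,GR_jR_j^*G=\im F_j$ and $s_{2n}(\im F_j)\le s_n(F_j)$. Moreover, $\|\Delta^lU_j\|\le2^l$. Hence for $j+l\le k$,
$$
s_{(l+3)n}(\Delta^lU_j)\lesssim\max_{0\le j'\le k}\min\{1,s_n(F_{j'})\}^l,\qquad\text{and so}\qquad\|\Delta^lU_j\|_{r/l}\lesssim\tau^{l/r}.
$$

Apply the rule $\Delta(X_jY_j)=(\Delta X_j)Y_j+X_{j+1}\Delta Y_j$ repeatedly to $U_j^n$. It represents $(\Delta_K^k\omega^n)(A)$ as a sum of $n^k$ products. Apart from unitary factors, each product consists of factors $\Delta^lU_j$ with $j+l\le k$, whose orders $l$ add up to $k$. By H\"older's inequality, its quasinorm in $\bS_{r/k}=\bS_q$ is $\lesssim\tau^{1/q}$. Thus $\|(\Delta_K^ka_I)(A)\|_q^q\lesssim\tau\sum_nn^k\varrho^{nq}$.\bl

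{\bf Proof of Theorem \ref{atom} for $q\le1$.} By Lemma \ref{mar}, we may assume that $r=kq>\max\{2,p\}$. Let $G=(|K|+\eps)^{1/2}$ and $V=G^{-1}KG^{-1}$. By Lemmas \ref{one} and \ref{tau},
$$
\big\|(\Delta_K^k\varphi)(A)\big\|_q^q\lesssim\sum_{j=0}^k\sum_Ic_I^q\tau_I(A+jK)\lesssim[c]^q\|G^2\|_p^p.
$$
Now let $\eps\to0$.\bl

{\bf Proof of Theorem \ref{atom} for $p>1$ and $q>1$.} Let $[c]=1$, so that $c_I\le|I|^\al$. We have $\al<p$, and we may assume that $k>p$. Fix $\al_0$ with $0<\al_0<\min\{1,\al\}$ and put
$$
\varphi_\zeta=\sum_Ic_I|I|^{\zeta-\al}a_I,\qquad T_\zeta=(\Delta_K^k\varphi_\zeta)(A),\qquad\al_0\le\operatorname{Re}\zeta\le p.
$$
If $\operatorname{Re}\zeta=p$, then \eqref{p>1} and the case already proved, both with $p$ in place of $\al$, give $\|T_\zeta\|_1\lesssim\|K\|_p^p$. If $\operatorname{Re}\zeta=\al_0$, then
$$
|\varphi_\zeta(s)-\varphi_\zeta(t)|\lesssim|s-t|\iint_{\C_+}\frac{y^{\al_0-1}\,dx\,dy}{|s-z||t-z|}=C|s-t|^{\al_0}.
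$$
By the theorem of Aleksandrov and Peller \cite[\S\,5]{AP}, for $p>1$ inequality \eqref{first} holds with the exponent $\al_0$ and with $C\lesssim\|f\|_{\Lambda_{\al_0}}$. Hence $\|T_\zeta\|_{p/\al_0}\lesssim\|K\|_p^{\al_0}$ on this line. The three lines theorem for Schatten classes yields $\|T_\al\|_{p/\al}\lesssim\|K\|_p^\al$.\bl

\section{\bf Sufficient conditions. The case $p\le1<q$}\label{s2}

In this section $p\le1<q$, and so $\al<1$. It is no longer enough to estimate the atoms one at a time, and we need an almost orthogonality lemma. Fix $\rho$ with $1<\rho<\min\{q,q/(q-1)\}$, and denote by $\langle u\rangle_J$ the mean value of $u$ over $J$.

Let $b$ be a bounded measurable matrix function on $\R$ and put $\beta(x)=\|b(x)b(x)^*\|_q$. For a scalar function $v\in L^2(\R)$, define an operator $X[v]$ on vector-valued $L^2(\R)$ by $X[v]\psi=\int_\R vb\psi\,dx$.

\begin{lem}\label{gram}
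Suppose that $|v_J|\le|J|^{-1/2}\chi_J$ and that $d_J\ge0$ vanishes for all but finitely many $J$. Then
$$
\Big\|\sum_Jd_JX[v_J]^*X[v_J]\Big\|_q^q\lesssim\sum_JE_J,\qquad\text{where}\quad E_J=d_J^q\langle\beta^\rho\rangle_J^{q/\rho}.
$$
\end{lem}

\Pf The operator on the left has the same nonzero eigenvalues as the block matrix $Y$ with entries
$$
Y_{IJ}=(d_Id_J)^{1/2}X[v_I]X[v_J]^*=(d_Id_J)^{1/2}\int_\R v_I\bar v_J\,bb^*dx.
$$
These vanish unless $I$ and $J$ are nested. Write $I\prec_nJ$ if $I\subset J$ and $|I|=2^{-n}|J|$, and let $Y_n$ be the part of $Y$ formed by the entries with $I\prec_nJ$. Then $Y=Y_0+\sum_{n\ge1}(Y_n+Y_n^*)$, and
$$
\|Y_{IJ}\|_q\le2^{-n/2}(d_Id_J)^{1/2}\langle\beta\rangle_I,\qquad I\prec_nJ.
$$

Let $C_J$ be the column of $Y_n$ with index $J$ and let $\sigma=\min\{q,2\}$. Since $\|C_J\|_q^2=\|\sum_{I\prec_nJ}Y_{IJ}^*Y_{IJ}\|_{q/2}$, we have $\|C_J\|_q^\sigma\le\sum_{I\prec_nJ}\|Y_{IJ}\|_q^\sigma$. By the choice of $\rho$, $\frac1\sigma\le\frac1{2q}+\frac1{2\rho}$. The inequalities of H\"older and Jensen give
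\begin{align*}
\|C_J\|_q&\le2^{-n/2}d_J^{1/2}\Big(\sum_{I\prec_nJ}d_I^q\langle\beta\rangle_I^q\Big)^{\frac1{2q}}\Big(\sum_{I\prec_nJ}\langle\beta\rangle_I^\rho\Big)^{\frac1{2\rho}}\\
&\le2^{-\frac n2(1-\frac1\rho)}\Big(E_J\sum_{I\prec_nJ}E_I\Big)^{\frac1{2q}}.
\end{align*}
Different columns of $Y_n$ occupy disjoint sets of rows. Therefore, by the Cauchy--Schwarz inequality,
$$
\|Y_n\|_q^q=\sum_J\|C_J\|_q^q\le2^{-\frac{nq}2(1-\frac1\rho)}\sum_JE_J.
$$
It remains to add up the norms $\|Y_n\|_q$.\bl

\begin{lem}\label{col}
Let $L=A-iG^2$ be as in \S\,{\rm\ref{id}}, let $c$ be finitely supported, and let $\zeta_I\in\Pi_I$. Consider the block column with entries $(c_I|I|)^{1/2}G(L-\zeta_I)^{-1}$ and the block row with entries $(c_I|I|)^{1/2}(L-\zeta_I)^{-1}G$. Both have $\bS_{2q}$ norm $\lesssim\big([c]\,\|G^2\|_p^\al\big)^{1/2}$.
\end{lem}

\Pf The transpose of the row is a column of the same kind, built from $A^{\rm t}$ and $G^{\rm t}$, so it suffices to treat the column. Take $b=\Theta^*$ and $u_I=|I|^{1/2}r_{\zeta_I}$. By \eqref{GW}, we have to estimate the column $T$ with entries $c_I^{1/2}X[u_I]$. Since $\|\Theta\|\le1$, we have $\beta^q\le w$. Put $\mu_I=\inf_I\big(\cM(w^{\rho/q})\big)^{q/\rho}$.

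Let $I^{(l)}$ be the dyadic interval of length $2^l|I|$ that contains $I$. The concentric interval $3I^{(l)}$ is the union of the dyadic intervals $J(I,l,j)=I^{(l)}+j|I^{(l)}|$, $j=-1,0,1$. We have $|u_I|\le2|I|^{-1/2}$ everywhere and, for $l\ge1$, $|u_I|\le2^{1-l}|I|^{-1/2}$ outside $3I^{(l-1)}$. Hence
$$
u_I=\sum_{l\ge0}\sum_{j=-1}^12^{1-l/2}v_{I,l,j},\qquad|v_{I,l,j}|\le|J|^{-1/2}\chi_J,\quad J=J(I,l,j).
$$
For this $J$ we also have $\langle\beta^\rho\rangle_J^{q/\rho}\lesssim\mu_I$.

Let $T_{l,j}$ be the column with entries $c_I^{1/2}X[v_{I,l,j}]$. Divide the intervals $I$ into $2^l$ classes according to their position in $I^{(l)}$. On each class the map $I\mapsto J(I,l,j)$ is injective, and Lemma \ref{gram} applies. By the triangle inequality and H\"older's inequality,
$$
\|T_{l,j}\|_{2q}^2=\Big\|\sum_Ic_IX[v_{I,l,j}]^*X[v_{I,l,j}]\Big\|_q\lesssim2^{l(1-1/q)}\Big(\sum_Ic_I^q\mu_I\Big)^{1/q}.
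$$
Consequently $\|T\|_{2q}\lesssim\sum_l2^{-l/(2q)}\big(\sum_Ic_I^q\mu_I\big)^{1/(2q)}$. The result follows from Lemma \ref{max} with $s=q/\rho$.\bl

{\bf Proof of Theorem \ref{atom} for $p\le1<q$.} We may take $k=1$. Since $\|\cdot\|_q$ is a norm, by convexity we may assume that $a_I=\eps_I|I|r_{\zeta_I}$, where $\zeta_I\in\Pi_I$ and $|\eps_I|\le1$. Then $\varphi$ is a rational function with poles in $\C_+$.

Let $L_j=A_j-iG_j^2$, $j=0,1$, be two matrices as in \S\,\ref{id} such that $L_0-L_1=G_1VG_0$ with $\|V\|\le1$. Then
$$
\varphi(L_1)-\varphi(L_0)=\sum_Ic_I|I|\,(L_1-\zeta_I)^{-1}G_1\,(\eps_IV)\,G_0(L_0-\zeta_I)^{-1}.
$$
This is the product of a row, a block diagonal contraction, and a column. By Lemma \ref{col},
\begin{equation}\label{pair}
\|\varphi(L_1)-\varphi(L_0)\|_q\lesssim[c]\big(\|G_0^2\|_p\|G_1^2\|_p\big)^{\al/2}.
\end{equation}

Put $G=(|K|+\eps)^{1/2}$. Taking $G_0=G_1=G$ in \eqref{pair}, we get
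$$
\|\varphi(A+K-iG^2)-\varphi(A-iG^2)\|_q\lesssim[c]\,\|G^2\|_p^\al.
$$
Next, let $H$ be either $A$ or $A+K$. Apply \eqref{pair} with $A_0=A_1=H$, $G_0^2=2^{-n}G^2$ and $G_1^2=2^{-n-1}G^2$, for which $V=-i/\sqrt2$. Summing over $n\ge0$, we obtain
$$
\|\varphi(H)-\varphi(H-iG^2)\|_q\lesssim\sum_{n\ge0}2^{-n\al}[c]\,\|G^2\|_p^\al.
$$
Thus $\|\varphi(A+K)-\varphi(A)\|_q\lesssim[c]\,\|G^2\|_p^\al$, and we let $\eps\to0$.\bl

Theorems \ref{atom} and \ref{suff} are now proved in all cases.

\section{\bf Rank one perturbations and necessary conditions}\label{nec}

\begin{thm}\label{necc}
Let $f$ be a continuous function on $\R$ such that $\|(\Delta_K^mf)(A)\|_q\le\|K\|^\al$ for all self-adjoint $A$ and $K$ with $\operatorname{rank}K=1$. Then $f\in\Lambda_{\al,p}$ and $[f]_{\al,p}\lesssim1$.
\end{thm}

Taking scalar operators $A$, we see that $\|f\|_{\La}\le1$. In view of \eqref{p>1}, we may assume that $p\le1$.

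Fix $\delta>0$ and put
$$
M=\frac{N+1}2,\qquad d_I=|I|^N\max_{z\in\Pi_I}|g_f(\bar z-i\delta)|.
$$
Let $\zeta_I\in\Pi_I$ be a point at which the maximum is attained, and put
$$
e_I(z)=\frac{|I|^{M-1/2}}{(z-\bar\zeta_I)^M},\qquad e_I^\delta(z)=e_I(z+i\delta),\qquad\Gamma_{IJ}=\int_\R fe_I^\delta e_J^\delta\,dt.
$$
Then $M>2m$ and $|\Gamma_{II}|=d_I$. Let $\cF$ be a finite nonempty family of dyadic intervals, $\Omega$ its union, and $\cF_0$ the set of its maximal elements. Define
$$
\mu(x)=\sum_{Q\in\cF_0}\frac{|Q|^2}{|x-z_Q|^2}.
$$

\begin{lem}\label{bes}
For arbitrary complex numbers $t_I$,
$$
\int_\R\Big|\sum_{I\in\cF}t_Ie_I^\delta\Big|^2\min\{1,\mu\}^{1-2m}dx\lesssim\sum_{I\in\cF}|t_I|^2.
$$
\end{lem}

\Pf For $\psi$ in the Hardy class $H^2(\C_+)$, Cauchy's estimates and the Littlewood--Paley identity give
$$
\sum_I|(\psi,e_I)|^2=C\sum_I|I|^{2M-1}|\psi^{(M-1)}(\zeta_I)|^2\lesssim\iint_{\C_+}y|\psi'|^2dx\,dy\lesssim\|\psi\|_{L^2}^2.
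$$
Hence $\|\sum t_Ie_I^\delta\|_{L^2}^2\le\|\sum t_Ie_I\|_{L^2}^2\lesssim\sum|t_I|^2$. This bounds the integral over the set $\{\mu\ge1/4\}$.

If $\mu(x)<1/4$, then $|x-z_Q|>2|Q|$ for all $Q\in\cF_0$, and so $|x-\zeta_I|\ge|x-z_Q|/3$ for $I\subset Q$. It follows that
$$
\sum_{I\in\cF}\Big(\frac{|I|}{|x-\zeta_I|}\Big)^{2M-2}\lesssim\sum_{Q\in\cF_0}\Big(\frac{|Q|}{|x-z_Q|}\Big)^{2M-2}\le\mu(x)^{M-1}\le\mu(x)^{2m-1}.
$$
Since $|e_I^\delta|\le|e_I|$ on $\R$, the Cauchy--Schwarz inequality shows that at such points the integrand is $\lesssim\sum|t_I|^2|I|\,|x-\zeta_I|^{-2}$. The integral of this function is $\lesssim\sum|t_I|^2$.\bl

\begin{lem}\label{test}
The following inequality holds: $\big\|\{\Gamma_{IJ}\}_{I,J\in\cF}\big\|_q\lesssim|\Omega|^\al$.
\end{lem}

\Pf Consider the rational functions
$$
H_0(z)=\sum_{Q\in\cF_0}\frac{|Q|}{\bar z_Q-z},\qquad H=\frac1{2m}\cdot\frac{H_0}{1-iH_0}.
$$
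We have $\im H_0>0$ in $\overline{\C_+}$ and $\im H_0=\mu$ on $\R$. Hence $0<|H|\le1/(2m)$ in $\overline{\C_+}$, and $H(z)\sim-|\Omega|/(2mz)$ at infinity. Let $\xi=\pi^{-1}\im H$ on $\R$, and write $\cC\phi(z)=\int_\R\phi r_z\,dt$. Then $\xi$ is rational, $\xi(x)=O(x^{-2})$, $\cC\xi=H$ in $\C_+$, and $\int\xi=|\Omega|/(2m)$. On $\R$,
\begin{equation}\label{xi}
|H|\ge\pi\xi=\frac1{2m}\cdot\frac{\mu+|H_0|^2}{1+2\mu+|H_0|^2}\ge\frac1{6m}\min\{1,\mu\}.
\end{equation}

Take a smooth function $\psi$ supported in $[-2,2]$ such that $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$, and put $\psi_n(t)=\psi(t/n)$. Let $A_n$ be multiplication by the independent variable on $L^2[-2n,2n]$, and let
$$
K_n=(\,\cdot\,,b_n)b_n,\qquad b_n=\psi_n\sqrt\xi,\qquad T_n=(\Delta_{K_n}^mf)(A_n).
$$
By hypothesis, $\|T_n\|_q\le|\Omega|^\al$. Put $R=(A_n-z)^{-1}$ and $H_n=\cC(\psi_n^2\xi)$. We have $K_n(A_n+jK_n-z)^{-1}=(1+jH_n(z))^{-1}K_nR$ and $K_nRK_n=H_n(z)K_n$. Thus \eqref{res} becomes
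$$
(\Delta_{K_n}^mr_z)(A_n)=\gamma(H_n(z))\,RK_nR,\qquad\gamma(\lambda)=\frac{(-1)^mm!\,\lambda^{m-1}}{\prod_{j=1}^m(1+j\lambda)}.
$$

We choose test vectors that cancel the factor $\gamma$. The function $v_J=e_J^\delta/\gamma(H)$ is rational, has its poles in $\C_-$, and is $O(|z|^{-2})$ at infinity. Put
$$
\tilde u_I=\psi_ne_I^\delta/\sqrt\xi,\qquad\tilde v_J=\psi_n\overline{v_J}/\sqrt\xi.
$$
By \eqref{xi}, both $\xi^{-1}$ and $\xi^{-1}|\gamma(H)|^{-2}$ are $\lesssim\min\{1,\mu\}^{1-2m}$. By Lemma \ref{bes}, the maps $\{t_I\}\mapsto\sum t_I\tilde u_I$ and $\{t_J\}\mapsto\sum t_J\tilde v_J$ from $\ell^2(\cF)$ to $L^2$ have norms $\lesssim1$. Hence
\begin{equation}\label{Tn}
\big\|\{(T_n\tilde u_I,\tilde v_J)\}_{I,J\in\cF}\big\|_q\lesssim|\Omega|^\al.
\end{equation}
On the other hand, by \eqref{rep1},
$$
(T_n\tilde u_I,\tilde v_J)=\iint_\C\Phi\,\gamma(H_n)\,\cC(\psi_n^2e_I^\delta)\,\cC(\psi_n^2v_J)\,dx\,dy.
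$$

It remains to let $n\to\infty$. We have $|\cC\phi|\lesssim\|\hat\phi\|_{L^1}\lesssim\|\phi\|_{W^{1,2}}$ and $z\,\cC\phi(z)=\cC(t\phi)(z)-\int\phi$. Therefore
$$
(1+|z|)|\cC\phi(z)|\lesssim\|(t+i)\phi\|_{W^{1,2}},\qquad z\in\C\setminus\R.
$$
So if $\phi$ is one of the functions $\xi$, $e_I^\delta$, $v_J$, then $(1+|z|)|\cC(\psi_n^2\phi)-\cC\phi|\to0$ uniformly. In particular, for large $n$ we have $|H_n|\le3/(4m)$, and the integrands are dominated by a multiple of the integrable function $|y|^{\al-1}(1+|z|)^{-m-1}$. For $\phi=e_I^\delta$ and $\phi=v_J$, the function $\cC\phi$ equals $2\pi i\phi$ in $\C_+$ and $0$ in $\C_-$. Hence, by \eqref{rep2},
$$
\lim_{n\to\infty}(T_n\tilde u_I,\tilde v_J)=(2\pi i)^2\iint_{\C_+}\Phi\,e_I^\delta e_J^\delta\,dx\,dy=2\pi i\,\Gamma_{IJ}.
$$
The result follows from \eqref{Tn}.\bl

{\bf Proof of Theorem \ref{necc}.} Let $S(t)$ be the supremum of $\sum_{I\in\cF}d_I^q$ over finite families $\cF$ with $|\Omega|\le t$. It suffices to prove that
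\begin{equation}\label{S}
S(t)\lesssim t^p\quad\text{uniformly in }\delta.
\end{equation}
Indeed, we can then let $\delta\to0$, and apply the same argument to $\bar f$ to handle the values of $g_f$ in $\C_+$.

If $q\ge1$, the $\ell^q$ norm of the diagonal of a matrix does not exceed its $\bS_q$ norm, and \eqref{S} follows from Lemma \ref{test}.

Let $q<1$. Since $\al\le2/q\le N$, inequality \eqref{g} gives $d_I\lesssim|I|^N(|I|+\delta)^{\al-N}\le\delta^{\al-2/q}|I|^{2/q}$. This yields the a priori estimate
\begin{equation}\label{apr}
S(t)\le C_\delta t^2.
\end{equation}
Put $\theta_\nu(Q,I)=|Q|^{1/2}|I|^{\nu-1/2}|z_Q-\bar z_I|^{-\nu}$. We have $|\Phi^\delta|\lesssim d_Q/|Q|$ on $\Pi_Q$, so \eqref{rep2} with $\phi=e_Ie_J$ shows that
\begin{equation}\label{off}
|\Gamma_{IJ}|\lesssim\sum_Qd_Q\,\theta_M(Q,I)\,\theta_M(Q,J).
\end{equation}
If $(\nu-1/2)q>1$, then the affine change of variables that takes $z_Q$ to $i$ gives
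\begin{equation}\label{th}
\sum_I\theta_\nu(Q,I)^q\lesssim\iint_{\C_+}\Big(\frac{y^{\nu-1/2}}{|z+i|^\nu}\Big)^q\frac{dx\,dy}{y^2}<\infty.
\end{equation}
By the distance between $I$ and $J$ we mean the hyperbolic distance between $z_I$ and $z_J$. The same comparison shows that the sum of $\theta_M(Q,I)^q$ over the intervals $I$ at distance more than $\ell$ from $Q$ is at most $\eps(\ell)$, where $\eps(\ell)$ does not depend on $Q$ and tends to $0$ as $\ell\to\infty$.

The number of dyadic intervals within distance $2\ell$ of a given one is bounded. So $\cF$ splits into at most $n(\ell)$ classes, in each of which all mutual distances exceed $2\ell$. For each class $\cF'$,
$$
\sum_{I\in\cF'}d_I^q\le\big\|\{\Gamma_{IJ}\}_{I,J\in\cF'}\big\|_q^q+\sum_{I,J\in\cF',\ I\ne J}|\Gamma_{IJ}|^q.
$$
Of two distinct intervals of one class, at least one is at distance more than $\ell$ from any given $Q$. We sum over the classes and use Lemma \ref{test} and \eqref{off}:
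\begin{equation}\label{abs}
\sum_{I\in\cF}d_I^q\lesssim n(\ell)|\Omega|^p+\eps(\ell)\sum_Qd_Q^q\sum_{I\in\cF}\theta_M(Q,I)^q.
\end{equation}

Let $\lambda_Q=\inf_Q\cM\chi_\Omega\in(0,1]$. If $I\in\cF$, then $I\cup Q$ lies in an interval of length $2|z_Q-\bar z_I|$, whence $|I|\le2\lambda_Q|z_Q-\bar z_I|$. Therefore $\theta_M(Q,I)^q\le8\lambda_Q^3\,\theta_{M-3/q}(Q,I)^q$. Since $Nq>8$, we can apply \eqref{th} with $\nu=M-3/q$, and the inner sum in \eqref{abs} is $\lesssim\lambda_Q^3$. By the weak type inequality for $\cM$, the intervals $Q$ with $\lambda_Q>2^{-j-1}$ lie in a set of measure at most $2^{j+2}|\Omega|$. Thus
$$
S(t)\le Cn(\ell)t^p+C\eps(\ell)\sum_{j\ge0}2^{-3j}S(2^{j+2}t),
$$
where $C$ depends neither on $\ell$ nor on $\delta$.

For $\eta>0$ put $\sigma_\eta=\sup_{t>0}S(t)/(t^p+\eta t^2)$, which is finite by \eqref{apr}. The last inequality gives $\sigma_\eta\le Cn(\ell)+32C\eps(\ell)\sigma_\eta$. Fix $\ell$ so that $32C\eps(\ell)\le1/2$. Then $\sigma_\eta\le2Cn(\ell)$, and \eqref{S} follows as $\eta\to0$.\bl

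Theorems \ref{suff} and \ref{necc} together give the main result of the paper.

\begin{thm}\label{main}
Let $\al>0$, $m-1\le\al<m$ and $0<p<\infty$. For a continuous function $f$ on $\R$, the following are equivalent:

{\rm(i)} there is $C$ such that $\|(\Delta_K^mf)(A)\|_{\bS_{p/\al}}\le C\|K\|_{\bS_p}^\al$ for all bounded self-adjoint operators $A$ and $K$ with $K\in\bS_p$;

{\rm(ii)} there is $C$ such that this inequality holds whenever $\operatorname{rank}K=1$;

{\rm(iii)} $f\in\Lambda_{\al,p}$.

\noindent The best constants in {\rm(i)} and {\rm(ii)} are comparable with $[f]_{\al,p}$.
\end{thm}

\begin{cor}
Inequality \eqref{high} holds for every $f\in\La$ if and only if $p>1$. In this case one can take $C\lesssim\|f\|_{\La}$.
\end{cor}

\Pf For $p>1$ use \eqref{p>1}. Let $p\le1$ and $f(t)=\sum_{n\ge0}2^{-n\al}e^{i2^nt}$. Then $f\in\La$. Computing the Fourier coefficient of $g_f(\cdot+ih)$ at the frequency $1/h$, we see that the average of $c_I(f)$ over the intervals $I\subset[0,8)$ of length $h\le1$ is $\gtrsim h^\al$. Since $c_I(f)\lesssim h^\al$, a fixed proportion of these intervals have $c_I(f)\gtrsim h^\al$. Hence $\sum_{I\subset[0,8)}c_I(f)^q\gtrsim\sum_{h\le1}h^{p-1}=\infty$.\bl

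\section{\bf Trace class perturbations. Besov classes}\label{ex}

\begin{thm}\label{trace}
Let $0<\al<1$ and let $f$ be a continuous function on $\R$. The inequality
$$
\|f(A)-f(B)\|_{\bS_{1/\al}}\le C\|A-B\|_{\bS_1}^\al
$$
holds for all self-adjoint $A$ and $B$ with $A-B\in\bS_1$ if and only if the quantity $D(f)$ in \eqref{D} is finite. The best constant is comparable with $D(f)$.
\end{thm}

\Pf Here $p=1$ and $q=1/\al>1$. By Theorem \ref{main}, we have to compare $D(f)$ with $[f]_{\al,1}$.

Let $D(f)\le1$. The mean of $|f(s)-f(t)|$ over $J\times J$ is at most $|J|^\al$, and so $f\in\La$ by the Campanato--Meyers criterion. We may subtract the constant $f(s)$, $s\in I$, in the definition of $g_f$. Jensen's inequality and averaging in $s$ then give
$$
c_I(f)^q\lesssim\int_I\int_\R\frac{|I|^{N-1}|f(t)-f(s)|^q}{(|I|+|t-s|)^{N+1}}\,dt\,ds.
$$
Hence for a dyadic interval $Q$,
\begin{align*}
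\sum_{I\subset Q}c_I(f)^q&\lesssim\int_Q\int_\R\frac{|f(t)-f(s)|^q}{|t-s|^2}\min\Big\{1,\frac{|Q|}{|t-s|}\Big\}^{N-1}dt\,ds\\
&\lesssim\sum_{j\ge0}2^{-j(N-1)}2^j|Q|\lesssim|Q|.
\end{align*}
Summing over the maximal intervals of a finite family, we get $[f]_{\al,1}\lesssim1$.

Conversely, let $f\in\La$ and $[f]_{\al,1}\le1$. The scalar case of \eqref{rep1} gives
$$
|f(s+u)-f(s)|\lesssim\sum_Ic_I(f)k_I(s,u),\qquad k_I(s,u)=\frac{|u|\,|I|}{|s-z_I|\,|s+u-z_I|}.
$$
Let $J$ be any bounded interval and let $s,s+u\in J$. If $I\not\subset3J$, both factors in the denominator are $\gtrsim|J|+|s-z_I|$. Since $c_I(f)\le|I|^\al$, the sum over such $I$ is
$$
\lesssim|u|\sum_hh^\al(|J|+h)^{-1}\lesssim|u|\,|J|^{\al-1}.
$$
Its contribution to the double integral in \eqref{D} is $\lesssim|J|$.

For the other intervals put $\gamma_h^q=\sum_{I\subset3J,\,|I|=h}c_I(f)^q$. Both $\sum_{|I|=h}k_I(s,u)$ and $h^{-1}\int_\R k_I(s,u)\,ds$, where $|I|=h$, are $\lesssim\log(1+|u|/h)$. By Schur's test,
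$$
\Big\|\sum_{I\subset3J,\,|I|=h}c_I(f)k_I(\cdot,u)\Big\|_{L^q}\lesssim h^{1/q}\log(1+|u|/h)\,\gamma_h.
$$
So the contribution of these intervals is at most a constant times
$$
\int_\R\Big(\sum_h\Big(\frac h{|u|}\Big)^{1/q}\log\Big(1+\frac{|u|}h\Big)\gamma_h\Big)^q\frac{du}{|u|}\lesssim\sum_h\gamma_h^q\le3|J|.
$$
Here we used Schur's test again, together with the power decay of $t^{-1/q}\log(1+t)$ at $0$ and at $\infty$. Thus $D(f)\lesssim1$.\bl

\begin{thm}\label{besov}
Let $0<p\le1$ and $r_0=q/(1-p)\in(0,\infty]$. Suppose that $f\in\La$ belongs either to $\dot B^{\al+1/r}_{r,\infty}(\R)$ for some $r\in(0,r_0)$, or to $\dot B^{\al+1/r_0}_{r_0,q}(\R)$. Then \eqref{high} holds.
\end{thm}

\Pf Let $f\in\dot B^{\al+1/r}_{r,s}(\R)$, and choose $N$ so large that also $N>\al+1/r$. In $\C_\pm$ the function $g_{f_n}$ is a constant multiple of the $N$th derivative of the part of $f_n$ with spectrum in $\pm[2^{n-1},2^{n+1}]$. By the standard estimates for functions of exponential type,
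$$
\|g_{f_n}(\cdot+iy)\|_{L^r}\lesssim2^{nN}e^{-2^{n-1}|y|}\|f_n\|_{L^r}.
$$
By the subharmonicity of $|g_{f_n}|^r$ (or directly, if $r=\infty$),
$$
h^{-\al}\big\|\{c_I(f_n)\}_{|I|=h}\big\|_{\ell^r}\lesssim(2^nh)^{N-\al-1/r}e^{-2^nh/8}\cdot2^{n(\al+1/r)}\|f_n\|_{L^r}.
$$
Summing over $n$, we see that the numbers $\eps_h=h^{-\al}\|\{c_I(f)\}_{|I|=h}\|_{\ell^r}$ form a sequence in $\ell^s$.

A set $\Omega$ contains at most $|\Omega|/h$ dyadic intervals of length $h$. By H\"older's inequality,
$$
\sum_{I\subset\Omega}c_I(f)^q\le\sum_{h\le|\Omega|}\eps_h^q\,h^p\,(|\Omega|/h)^{\max\{0,\,1-q/r\}}.
$$
The last exponent is less than $p$ if $r<r_0$, and equals $p$ if $r=r_0$. Under either hypothesis the sum is $O(|\Omega|^p)$, and Theorem \ref{suff} applies.\bl

{\bf Remark.} If $p<1$ and $\al<1$, then $p/(1-p)<r_0$. So hypothesis \eqref{MS}, under which a weak type estimate was obtained in \cite{MS}, implies \eqref{first} itself. If $p=1$ and $\al<1$, the class $B^\al_{\infty,1}(\R)$ of \cite{AP} is enlarged to $B^\al_{\infty,1/\al}(\R)$.

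\section{\bf Commutators and quasicommutators}\label{qc}

A standard use of the Cayley transform carries the description over to quasicommutators.

\begin{thm}
Let $0<\al<1$ and $0<p<\infty$. A continuous function $f$ satisfies
$$
\|f(A)X-Xf(B)\|_{\bS_{p/\al}}\le C\|X\|^{1-\al}\|AX-XB\|_{\bS_p}^\al
$$
for all self-adjoint $A$, $B$ and all $X$ with $AX-XB\in\bS_p$ if and only if $f\in\Lambda_{\al,p}$. The best constant is comparable with $[f]_{\al,p}$.
\end{thm}

\Pf Necessity follows from Theorem \ref{main} if we take $X=1$. For sufficiency we may assume that $\|X\|=1$. Put
$$
H=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad Y=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad U=(Y-i)(Y+i)^{-1}.
$$
For every operator $Z$ we have $ZU-UZ=2i(Y+i)^{-1}(ZY-YZ)(Y+i)^{-1}$. Hence $U^*ZU-Z$ and $ZY-YZ$ have comparable Schatten quasinorms. Theorem \ref{suff}, applied to $H$ and $U^*HU$, gives
$$
\|f(H)Y-Yf(H)\|_q\lesssim[f]_{\al,p}\|HY-YH\|_p^\al\lesssim[f]_{\al,p}\|AX-XB\|_p^\al.
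$$
The upper right entry of $f(H)Y-Yf(H)$ is $f(A)X-Xf(B)$.\bl

\end{document}
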